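\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[T2A,OT1]{fontenc}
\DeclareSymbolFont{cyrillic}{T2A}{cmr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrillic}{216}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\len}{\mathrm{len}}

\begin{document}

\title[Derived modular symbols and the $p$-converse]{Derived modular symbols and the $p$-converse theorem at multiplicative primes}
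\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Castella's rank one $p$-converse theorem for elliptic curves over $\bQ$ with multiplicative reduction at $p>3$, and remove two of its hypotheses. The new ingredient is a divisibility between the reduction of a Heegner point modulo an auxiliary prime $\ell$ and the derivative of the Mazur--Tate element of conductor $\ell$. With it, the theorem follows from the cyclotomic main conjecture, using only the Heegner point of conductor one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

The purpose of this note is to give a short proof of the following statement.

\begin{thm}\label{thm:main}
Let $p>3$ be a prime of multiplicative reduction for an elliptic curve $E/\bQ$, and suppose that
\begin{itemize}
\item[(i)] the $G_\bQ$-module $E[p]$ is irreducible,
\item[(ii)] $E[p]$ is ramified at some prime $q\neq p$ of multiplicative reduction.
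\end{itemize}
If $\Sel_{p^\infty}(E/\bQ)$ has $\bZ_p$-corank one, then $\mathrm{ord}_{s=1}L(E,s)=1$. Consequently $E(\bQ)$ has rank one and $\Sha(E/\bQ)$ is finite.
\end{thm}

Castella \cite[Thm.~1.1]{Cas} proved this under the further assumptions that the reduction at $q$ is nonsplit and that $E(\bQ_p)[p]=0$. As in his paper, one obtains a criterion in terms of $p$-descent.

\begin{cor}
Let $E$ and $p$ be as in Theorem~\ref{thm:main}, satisfying (i) and (ii). If $\#\Sel_p(E/\bQ)=p$, then $E$ has algebraic and analytic rank one, and $\Sha(E/\bQ)$ is finite.
\end{cor}

\begin{proof}
Since $E(\bQ)[p]=0$, the Cassels--Tate pairing shows that the dimension of $\Sel_p(E/\bQ)$ exceeds the corank of $\Sel_{p^\infty}(E/\bQ)$ by a nonnegative even integer. So the corank is one.
\end{proof}

The proof compares a Heegner point with two finite sums of modular symbols. Let $f=\sum a_m e^{2\pi imz}\in S_2(\Gamma_0(N))$ be the newform of $E$, and for $r\in\bQ$ write
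\[
\int_{i\infty}^r 2\pi i f(z)\,dz=[r]^+\Omega^++[r]^-\,i\Omega^-.
\]
Here $\Omega^+$ and $i\Omega^-$ are the real and imaginary N\'eron periods, divided by a fixed positive integer so that all $[r]^\pm$ lie in $\bZ$. For $n\geq 1$, let $\cP_n$ be the set of primes $\ell\nmid N$ such that
\[
\ell\equiv 1,\quad a_\ell\equiv 2\pmod{p^n},\qquad \Fr_\ell\neq 1\ \text{on}\ E[p].
\]
For $\ell\in\cP_n$, fix a surjective homomorphism $\log_\ell:(\bZ/\ell\bZ)^\times\to\bZ/p^n\bZ$ and put
\[
\delta_\ell:=\sum_{a=1}^{\ell-1}\log_\ell(a)\,[a/\ell]^+\in\bZ/p^n\bZ.
\]
This derivative of the Mazur--Tate element \cite{MT} is known as a Kurihara number \cite{Kur}.

Let $K$ be an imaginary quadratic field, of discriminant $-D$ and character $\chi_K$, such that
\begin{equation}\label{eq:Heeg}
\text{every prime dividing $2N$ splits in $K$.}\tag{Heeg}
\end{equation}
In particular $D$ is odd and $D>4$. Let $y_K\in E(K)$ be the Heegner point (see \S\ref{subsec:setting}), and put
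\[
\lambda_K:=\sum_{a\bmod D}\chi_K(a)\,[a/D]^-=\sqrt{D}\,L(E^K,1)/\Omega^-\in\bZ.
\]
For $\ell\in\cP_n$ inert in $K$, let $\bar y_K$ be the image of $y_K$ in $E(\bF_{\ell^2})/p^nE(\bF_{\ell^2})\simeq\bZ/p^n\bZ$. The new result behind Theorem~\ref{thm:main} is the following reciprocity law.

\begin{thm}\label{thm:rec}
Let $E$ and $p$ be as in Theorem~\ref{thm:main}, satisfying (i) and (ii). Let $K$ satisfy \eqref{eq:Heeg}, and let $\ell\in\cP_n$ be inert in $K$. Then $\lambda_K\delta_\ell$ is a multiple of $\bar y_K$ in $\bZ/p^n\bZ$.
\end{thm}

The proof uses no Selmer groups. The numbers $\delta_\ell$, $\lambda_K$ and $\bar y_K$ are, up to units, the values of three Hecke eigenfunctionals on three cycles of level $N\ell$. Gross's special value formula relates the cycles, and multiplicity one carries the relation over to the values.

On the other hand, when the Selmer corank is one, the cyclotomic main conjecture provides primes $\ell\in\cP_n$ for which the valuation of $\delta_\ell$ stays bounded as $n\to\infty$ (Theorem~\ref{thm:nonvan}). If $\lambda_K\neq0$, it follows that $y_K$ has infinite order.

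\subsection{Relation to previous works}

The proof in \cite{Cas} starts from the anticyclotomic main conjecture for the Bertolini--Darmon--Prasanna $p$-adic $L$-function. It converts this into a main conjecture for a $\Lambda$-adic Heegner class or its derivative, using a $\Lambda$-adic explicit reciprocity law and the Cornut--Vatsal theorem. It then returns to $y_K$ by a control theorem and an exceptional zero formula for Heegner points. None of these steps appears below, and we do not reprove that Heegner point main conjecture. Our deep input is instead Skinner's cyclotomic main conjecture \cite{Ski}, which rests on \cite{Kat,SU}, applied to $E$ alone.

Earlier cases of Theorem~\ref{thm:main} were obtained by Skinner--Zhang \cite{SZ}, with more conditions on $E[p]$, and by Venerucci \cite{Ven}, for finite $\Sha(E/\bQ)[p^\infty]$. A converse for all $E$ and $p$ has been announced by OpenAI \cite{OA}; see the exposition by Burungale--Tian \cite{BT}. That more general and much longer argument also uses characters ramified at auxiliary primes, but it depends on new congruences for theta lifts to unitary groups.

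Relating $\bar y_K$ to central values of level $N\ell$ through Gross's formula and Ihara's theorem is the idea of the Jochnowitz congruences of Bertolini--Darmon \cite{BD} and Vatsal \cite{Vat}. The converse theorems of \cite{Zha,SZ,Swe} combine it with rank zero results for level-raised newforms. Here the choice $\ell\equiv1\pmod{p^n}$ lets us return to modular symbols of $f$ itself, so no eigenform modulo $p^n$ has to be lifted to characteristic zero. The computation that does this, Proposition~\ref{prop:derived}, is modeled on Greenberg--Stevens \cite{GS} and on de Shalit's tame version of their method \cite{dS}.

Section~\ref{sec:iw} follows Mazur--Rubin \cite{MR} and Kim \cite{Kim}. Kim proved that the main conjecture gives some nonzero $\delta_\ell$ in corank one \cite[Cor.~1.6, Thm.~1.8]{Kim}. We need this with control on $\ell$, and give the argument.

\section{Derived modular symbols and Heegner points}\label{sec:rec}

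\subsection{Setting}\label{subsec:setting}

From now on $E$ has multiplicative reduction at $p>3$ and satisfies (i) and (ii). Put $T=T_pE$. The image of $G_\bQ$ in $\mathrm{Aut}(E[p])$ is irreducible and contains an element of order $p$, coming from inertia at $q$. By \cite[Prop.~15]{Ser72} and \cite[IV.3.4]{Ser68}, the map $G_\bQ\to\mathrm{Aut}(T)$ is therefore surjective. By (i) we may fix a parametrization $\pi:X_0(N)\to E$ with $\pi(\infty)=0$ for which $T_pJ_0(N)\to T$ is surjective.

In this section we fix $K$, $n$ and $\ell$ as in Theorem~\ref{thm:rec}, and put $R=\bZ/p^n\bZ$. Since $\Fr_\ell$ is a nontrivial unipotent modulo $p$, the map $\Fr_\ell+1$ is invertible on $T$ and $T/(\Fr_\ell-1)T$ is cyclic. The order of the latter is divisible by $p^n$. Hence
\begin{equation}\label{eq:cyclic}
E(\bF_{\ell^2})/p^n\simeq T/(p^n,\Fr_\ell^2-1)T=T/(p^n,\Fr_\ell-1)T\simeq R,
\end{equation}
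and $\Fr_\ell$ acts trivially on this group.

Put $J=J_0(N\ell)$, and let $\TT\subset\mathrm{End}_\bQ(J)\otimes\bZ_p$ be the $\bZ_p$-algebra generated by the Hecke operators $T_r$ for all primes $r$. They act covariantly, and $T_r=U_r$ for $r\mid N\ell$. Let $W$ be the Atkin--Lehner involution of $X_0(N\ell)$ attached to the divisor $N$. We use the Hecke modules
\[
H=\rH_1(X_0(N\ell),\bZ_p)\ \subset\ \cH=\rH_1(X_0(N\ell),\mathrm{cusps};\bZ_p),\qquad \cH'=\ker(U_\ell-1\mid\cH),
\]
and the module $\cX$ of degree zero $\bZ_p$-divisors on the supersingular points of $X_0(N)_{\overline{\bF}_\ell}$. An \emph{eigenfunctional} on any of these is a $\bZ_p$-linear map $\mu$ to $R$ such that
\[
\mu\circ T_r=a_r\mu\quad(r\neq\ell),\qquad \mu\circ U_\ell=\mu.
\]

Choose an ideal $\mathfrak N$ with $\cO_K/\mathfrak N\simeq\bZ/N\bZ$. Consider the divisor $\sum_A(A,A[\mathfrak N])$ on $X_0(N)$, where $A$ runs over the isomorphism classes of elliptic curves with complex multiplication by $\cO_K$. Its image under $\pi$ sums to $y_K$. Its reduction $x$ at a fixed prime above $\ell$ is supported on supersingular points. The three cycles of the introduction are $x$, $(1+W)e$ and $e_K$, where
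\[
e=\{\infty,0\},\qquad e_K=\sum_{a\bmod D}\chi_K(a)\{\infty,a/D\}\qquad\text{in }\cH.
\]

Finally, choose a prime $r_0\equiv1\pmod{N\ell}$ with $\Fr_{r_0}=-1$ on $E[p]$. This is possible because $-1$ lies in the commutator subgroup of $\mathrm{GL}_2(\bF_p)$. Put
\[
\eta=T_{r_0}-r_0-1,\qquad \eta_f=a_{r_0}-r_0-1\equiv-4\pmod p.
\]
The operator $\eta$ kills every cusp and lowers every divisor to degree zero. Thus $\eta\cH\subset H$ and $\eta x\in\cX$, while $\eta$ multiplies each eigenfunctional by the unit $\eta_f$.

\subsection{Derived modular symbols}

Define $m^\pm:\cH\to R$ by $m^\pm\{\infty,r\}=[r]^\pm-[\ell r]^\pm$. The Hecke relation at $\ell$ gives
\[
m^\pm(U_\ell\{\infty,r\})=(a_\ell-\ell)[r]^\pm-[\ell r]^\pm=m^\pm\{\infty,r\},
\]
so the $m^\pm$ are eigenfunctionals. Since $\chi_K(\ell)=-1$, we have
\begin{equation}\label{eq:lambda}
m^-(e_K)=2\lambda_K.
\end{equation}
Deforming $m^+$ to first order gives an eigenfunctional that computes $\delta_\ell$.

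\begin{prop}\label{prop:derived}
The class $(1+W)e$ lies in $\cH'$, and there is an eigenfunctional $\psi$ on $\cH'$ with $\psi((1+W)e)=-\delta_\ell$.
\end{prop}

\begin{proof}
For $0<a<\ell$ put $e_a=\{\infty,a/\ell\}$, so that $(U_\ell-1)e=\sum_ae_a$. Define $0<a'<\ell$ by $Naa'\equiv-1\pmod\ell$. Each of the matrices
\begin{equation}\label{eq:Wa}
W_a=\begin{pmatrix}Na'&-(1+Naa')/\ell\\ N\ell&-Na\end{pmatrix}
\end{equation}
has determinant $N$ and represents $W$, and $W_ae_a=-e_{a'}$. As $W$ commutes with $U_\ell$, this proves the first assertion.

Let $R[\varepsilon]$ be the ring of dual numbers, and let $\nu(a)=1+\varepsilon\log_\ell(a)$, an even character modulo $\ell$. The monoid of integral matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $\det\gamma>0$, $\ell\mid c$ and $\ell\nmid a$ acts on homomorphisms $\Phi:\mathrm{Div}^0(\mathbf P^1(\bQ))\to R[\varepsilon]$ by
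\[
(\Phi|\gamma)(\xi)=\nu(a)\Phi(\gamma\xi).
\]
Let $\mathrm{Symb}(\nu)$ be the module of $\Gamma_0(N\ell)$-invariant $\Phi$. The Hecke operators act on it and commute with each other. The operator $W$ also acts, and it commutes with $U_\ell$ because $W_a$ normalizes both $\Gamma_0(N\ell)$ and the double coset defining $U_\ell$.

As $p>3$, modular symbols are Hecke-equivariantly identified with compactly supported cohomology \cite[Prop.~4.2]{AS}. So reduction modulo $\varepsilon$ gives an exact sequence of Hecke modules
\[
0\to\mathrm{Hom}(\cH,R)\xrightarrow{\ \varepsilon\ }\mathrm{Symb}(\nu)\to\mathrm{Hom}(\cH,R)\to\rH^2_c(Y_0(N\ell),R).
\]
On the last term $T_{r_0}$ acts by its degree $r_0+1$, so $\eta$ acts by zero. Since $\eta$ multiplies $m^+$ by a unit, $m^+$ lifts to some $\Phi\in\mathrm{Symb}(\nu)$. Define $\psi\in\mathrm{Hom}(\cH,R)$ by
\[
\Phi|(U_\ell-1)=\varepsilon\psi.
\]
Let $t$ be $U_\ell-1$ or one of the $T_r-a_r$ with $r\ne\ell$. Then $\Phi|t=\varepsilon\psi_t$ for some $\psi_t$, and commutativity gives $\psi\circ t=\psi_t\circ(U_\ell-1)$. Hence $\psi$ restricts to an eigenfunctional on $\cH'$.

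It remains to evaluate $\psi$. We have $\varepsilon\psi(e)=\sum_a\Phi(e_a)$. Representing $W$ by $W_a$ in the $a$-th term, we also have
\[
\varepsilon\psi(We)=\sum_a(\Phi|W)(e_a)=-\sum_a\nu(Na')\Phi(e_{a'}).
\]
Adding the two and reindexing,
\[
\varepsilon\psi((1+W)e)=\sum_a(1-\nu(Na))\Phi(e_a)=-\varepsilon\sum_a\log_\ell(Na)\,m^+(e_a).
\]
Here $\sum_am^+(e_a)=m^+((U_\ell-1)e)=0$, so we may replace $\log_\ell(Na)$ by $\log_\ell(a)$. Also $m^+(e_a)=[a/\ell]^+-[0]^+$ and $\sum_a\log_\ell(a)=\log_\ell(-1)=0$. So the last sum is $\delta_\ell$.
\end{proof}

\subsection{Supersingular points}

We recall three classical results.

\begin{itemize}
\item[(a)] \emph{Reduction of $J$ at $\ell$} (\cite[Exp.~IX]{SGA}, \cite[\S\S2--3]{Rib}). The module $\cX$ is the value at $J$ of the covariant functor that sends an abelian variety, semistable at $\ell$, to the character group of the toric part of the reduction of its dual, tensored with $\bZ_p$. The monodromy pairing on $\cX$ is induced by $\langle s,s\rangle=\frac12\#\mathrm{Aut}(s)$ and $\langle s,s'\rangle=0$ for distinct supersingular points $s,s'$. Dual homomorphisms of Jacobians are adjoint for the monodromy pairings. All supersingular points are rational over $\bF_{\ell^2}$. The operator $U_\ell$ acts on $\cX$ as $\Fr_\ell$, and the other $T_r$ act by the usual correspondences. There is a $\TT$-linear and $G_{\bQ_\ell}$-equivariant surjection $H=T_pJ\to\cX$.
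\item[(b)] \emph{Ihara's theorem} (\cite{Iha}; see \cite[\S4]{Cor}). The quotient of $J_0(N)(\bF_{\ell^2})$ by the classes of degree zero supersingular divisors is dual to the Shimura subgroup. In particular the cokernel of $\cX\to J_0(N)(\bF_{\ell^2})\otimes\bZ_p$ is killed by $\eta$.
\item[(c)] \emph{Multiplicity one} (\cite[Thm.~2.1(ii) and its corollaries]{Wil}). Let $\mm$ be a maximal ideal of $\TT$ with $U_p\notin\mm$. Suppose that its residual representation $\bar\rho_\mm$ is irreducible, and that the two characters of $\bar\rho_\mm|_{G_{\bQ_p}}$ are distinct. Then $H_\mm$ is free of rank two over $\TT_\mm$, and $H/\mm H\simeq\bar\rho_\mm$.
\end{itemize}

Let $\mathrm{red}:\cX\to R$ be the map induced by $\pi$ and \eqref{eq:cyclic}. It is an eigenfunctional by (a), and
\begin{equation}\label{eq:red}
\mathrm{red}(\eta x)=\eta_f\,\bar y_K.
\end{equation}
By the choice of $\pi$, the map $J_0(N)(\bF_{\ell^2})\to R$ is surjective. By (b), so is $\mathrm{red}$. The eigenvalues of $\mathrm{red}$ therefore define a ring homomorphism $\phi:\TT\to R$. Put $\mm=\phi^{-1}(pR)$, and regard $\TT_\mm$ as a direct factor of $\TT$, with idempotent $1_\mm$. Result (c) applies to $\mm$: we have $\phi(U_p)=\pm1$ and $\bar\rho_\mm=E[p]$, and exactly one of the two characters at $p$ is ramified.

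\begin{lem}\label{lem:unique}
Every eigenfunctional on $\cX$ is a multiple of $\mathrm{red}$.
\end{lem}

\begin{proof}
We argue as in \cite[Thm.~6.4]{Rib}. By (a) and (c), $\cX/\mm\cX$ is a quotient of $E[p]$ on which $\Fr_\ell^2$ acts trivially. Since $\Fr_\ell^2\neq1$ on $E[p]$, it has dimension at most one. By Nakayama's lemma $\cX/(\ker\phi)\cX$ is a cyclic $R$-module, so $\mathrm{red}$ maps it isomorphically onto $R$.
\end{proof}

\subsection{Gross's formula}

Write $u\cdot v$ for the intersection pairing on $H$. We need Gross's formula for all forms of level $N\ell$ at once. In this form it involves no periods.

\begin{prop}\label{prop:gross}
For every $t\in\mathrm{End}_\bQ(J)\otimes\bZ_p$ we have
\[
(\eta e)\cdot t(\eta e_K)=2\langle\eta x,t(\eta x)\rangle.
\]
\end{prop}

\begin{proof}
The cycles have integer coefficients, so we may take $t\in\mathrm{End}_\bQ(J)$ and work over $\bR$. Decompose the homology and the supersingular module according to the newforms $g$ of level dividing $N\ell$. Both decompositions are orthogonal and stable under $t$, and $\eta$ acts on each $g$-part by a scalar. Denoting $g$-components by a subscript, it suffices to show that
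\begin{equation}\label{eq:g}
e_g\cdot t\,e_{K,g}=2\langle x_g,t\,x_g\rangle.
\end{equation}
The cycles $e$ and $e_K$ are defined at every level dividing $N\ell$, and $x$ is defined at every level $M\ell$ with $M\mid N$. The degeneracy map $\pi_d:z\mapsto dz$ sends $e$ to $e$ and $e_K$ to $\chi_K(d)e_K$. If $d\mid N$, then $\chi_K(d)=1$, and $\pi_d$ sends $x$ to $x$, because it acts on the CM curves $A$ through the ideal class of $\mathfrak N+d\cO_K$.

Suppose first that the level of $g$ divides $N$. Then $x_g=0$, since $\cX$ is new at $\ell$. By \eqref{eq:Heeg}, the functional equation of $L(g,s)L(g\otimes\chi_K,s)$ has sign $-1$. So one of the two periods
\begin{equation}\label{eq:periods}
\int_e2\pi ig\,dz=L(g,1),\qquad\int_{e_K}2\pi ig\,dz=i\sqrt D\,L(g\otimes\chi_K,1)
\end{equation}
vanishes. The same cycle then has period zero against every $g(dz)$, so its $g$-component is zero. Both sides of \eqref{eq:g} vanish.

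Suppose now that $g$ has level $M\ell$. The maps $\pi_d$ with $d\mid N/M$ identify the $g$-part at level $N\ell$ with a sum of copies of the $g$-part at level $M\ell$. By Poincar\'e reducibility there is $\beta\in\mathrm{Hom}_\bQ(J_0(M\ell),J)\otimes\bR$ such that each $\pi_{d}\beta$ is the projector onto the $g$-part. Then $\beta$ carries $e_g,e_{K,g},x_g$ at level $M\ell$ to the corresponding elements at level $N\ell$. The $\bQ$-endomorphism algebra of the abelian variety attached to $g$ is the totally real coefficient field of $g$. So $\beta^\vee t\beta$ acts by one and the same real scalar on the $g$-parts of the homology and of the supersingular module. This reduces \eqref{eq:g} to the case of level $M\ell$ and $t=1$.

Put $\|g\|^2=\iint_{X_0(M\ell)}|g(z)|^2\,d\mathrm{Re}(z)\,d\mathrm{Im}(z)$. Riemann's bilinear relation and \eqref{eq:periods} give the first of the formulas
\[
e_g\cdot e_{K,g}=\frac{\sqrt D\,L(g,1)L(g\otimes\chi_K,1)}{4\pi^2\|g\|^2},\qquad
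\langle x_g,x_g\rangle=\frac{\sqrt D\,L(g,1)L(g\otimes\chi_K,1)}{8\pi^2\|g\|^2}.
\]
The second is Gross's formula (\cite[Prop.~11.2]{Gro} for prime level, \cite[Thm.~1.2]{CST} in general). Together they prove \eqref{eq:g}.
\end{proof}

\begin{cor}\label{cor:transfer}
There are $b\in\TT$, $h\in H$ and a $\TT$-linear map $F:\cX\to H\cap\cH'$ such that
\[
1_\mm\,\eta e_K=bh,\qquad F(\eta x)=b\,\eta(1+W)e.
\]
\end{cor}

\begin{proof}
Let $w$ be the Fricke involution of level $N\ell$. The pairing $(u,v)=u\cdot wv$ on $H$ is perfect, and all elements of $\TT$ are self-adjoint for it. The eigenspaces $H^\pm$ of complex conjugation are isotropic, so $H^+_\mm$ is the $\bZ_p$-dual of $H_\mm^-$. By (c), both are free of rank one over $\TT_\mm$. Let $h$ be a basis of $H^-_\mm$. As $\eta e_K\in H^-$, we can write $1_\mm\eta e_K=bh$ with $b\in\TT_\mm$.

Put $u=\eta(1+W)e\in H^+$ and $x'=w(1+W)\eta x\in\cX$. For $y\in\cX$, define $F(y)\in H_\mm^+$ by
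\[
(F(y),th)=2\langle x',ty\rangle\qquad\text{for all }t\in\TT_\mm.
\]
The map $F$ is $\TT$-linear and factors through $\cX_\mm$. On $\cX_\mm$ we have $U_\ell=1$, because $U_\ell^2=1$ by (a) and $U_\ell+1\notin\mm$. So $F$ takes values in $\cH'$. Finally, Proposition~\ref{prop:gross} applied to $(1+W)wt$ gives
\[
(bu,th)=(u,t\eta e_K)=2\langle x',t\eta x\rangle\qquad\text{for all }t\in\TT_\mm,
\]
which says that $F(\eta x)=bu$.
\end{proof}

\section{Iwasawa theory}\label{sec:iw}

In this section we bound the valuation of $\delta_\ell$ for suitable primes $\ell$.

\subsection{The cyclotomic main conjecture}

Let $z_m\in\rH^1(\bQ(\mu_m),T)$ be Kato's Euler system (\cite{Kat}; see \cite[\S2]{Kim}), multiplied by the fixed integer in the definition of $\Omega^\pm$. Let $\exp^*$ and $\log_E$ be the dual exponential and the formal logarithm at $p$, taken with respect to a N\'eron differential. Let $\sigma_a$ be the automorphism $\zeta\mapsto\zeta^a$ of $\bQ(\mu_\ell)$. For a prime $\ell\nmid N$, Kato's reciprocity law says that $\exp^*z_\ell\in\bQ(\mu_\ell)$, and that for every even character $\chi$ modulo $\ell$,
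\begin{equation}\label{eq:kato}
\sum_a\chi(a)\,\sigma_a(\exp^*z_\ell)=L^{(N\ell)}(E,\chi,1)/\Omega^+.
\end{equation}
The superscript removes the Euler factors at the primes dividing $N\ell$. (Some authors keep those at $N/p$. They are nonzero at the trivial character, so this does not affect the next theorem.) Let $\boldsymbol\kappa$ be the Kolyvagin system derived from $\{z_m\}$ \cite[Thm.~3.2.4 and \S6.2]{MR}.

\begin{thm}[Kato, Skinner, Kim]\label{thm:KS}
The Kolyvagin system $\boldsymbol\kappa$ is nonzero.
\end{thm}

\begin{proof}
Let $\Lambda$ be the Iwasawa algebra of the cyclotomic $\bZ_p$-extension $\bQ_\infty/\bQ$, let $I$ be its augmentation ideal, and write $\len$ for the length after localization at $I$. Let $Y$, $Y_{\rm fine}$ and $Y_{\rm Gr}$ be the Pontryagin duals of the classical, fine and Greenberg Selmer groups of $E$ over $\bQ_\infty$. Let $z_\infty\in\rH^1_{\rm Iw}(\bQ,T)$ be Kato's class. By \cite[Cor.~1.5]{Kim}, which applies whenever $p\geq5$ and $G_\bQ\to\mathrm{Aut}(E[p])$ is surjective, $\boldsymbol\kappa\neq0$ provided that
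\begin{equation}\label{eq:IMC}
\len\bigl(\rH^1_{\rm Iw}(\bQ,T)/\Lambda z_\infty\bigr)=\len(Y_{\rm fine}).
\end{equation}
Under (i) and (ii), \cite[Thm.~A]{Ski} says that the nonzero $p$-adic $L$-function $L_p(E)$ generates the characteristic ideal of $Y_{\rm Gr}$. We recall the standard passage from this to \eqref{eq:IMC} (cf.\ \cite[\S17.13]{Kat}, \cite{Wut}).

Put $d=1$ if $a_p=1$ and $d=0$ otherwise. The quotient of the Greenberg Selmer group by the classical one embeds in $(\bQ_p/\bZ_p)/(a_p-1)$, so $\len(Y_{\rm Gr})\leq\len(Y)+d$. Let $\rH^1_s$ be the Pontryagin dual of $E(\bQ_{\infty,p})\otimes\bQ_p/\bZ_p$. After localization at $I$, the Coleman map identifies $\rH^1_s$ with $I^d$ and sends $z_\infty$ to a unit multiple of $L_p(E)$ (\cite[Thm.~16.6, Prop.~17.11]{Kat}, \cite[Thm.~4.1]{Kob}; see \cite{Wut}). Thus
\[
\len(\rH^1_s/\Lambda z_\infty)=\len(Y_{\rm Gr})-d\leq\len(Y).
\]
As $\rH^1_{\rm Iw}(\bQ,T)$ is torsion-free of rank one \cite[Thm.~12.4]{Kat}, global duality gives an exact sequence
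\[
0\to\rH^1_{\rm Iw}(\bQ,T)/\Lambda z_\infty\to\rH^1_s/\Lambda z_\infty\to Y\to Y_{\rm fine}\to0.
\]
This proves the inequality $\leq$ in \eqref{eq:IMC}. The opposite one is the Euler system bound \cite[Thm.~13.4]{Kat}.
\end{proof}

Let $k\leq n$ and $\ell\in\cP_n$. Then $\rH^1(\bQ_\ell,E[p^k])$ is the direct sum of the unramified subgroup $\rH^1_f$ and the transverse subgroup $\rH^1_{\rm tr}$ of classes that split over $\bQ_\ell(\mu_\ell)$. Each is cyclic of order $p^k$ and is its own annihilator \cite[\S\S1.2--1.3]{MR}. Define Selmer groups
\[
S_\ell^*\subset S_\ell\subset S_\ell^{\rm can}\subset\rH^1(\bQ,E[p^k])
\]
as follows. All three have the transverse condition at $\ell$ and the Kummer condition away from $p\ell$. At $p$ we take the Kummer condition for $S_\ell$, the image of $\rH^1(\bQ_p,T)$ for $S_\ell^{\rm can}$, and the annihilator of that image for $S_\ell^*$.

Up to a unit, the $\ell$-th term of $\boldsymbol\kappa$ modulo $p^k$ is the class $\kappa_\ell\in\rH^1(\bQ,E[p^k])$ that restricts to $\sum_a\log_\ell(a)\sigma_az_\ell$ over $\bQ(\mu_\ell)$. Mazur and Rubin prove that the Kolyvagin systems for $T$ form a free $\bZ_p$-module of rank one, and that the $\ell$-th term of a generator spans $(\#S_\ell^*)S_\ell^{\rm can}$ (\cite[Thm.~5.2.10 and \S4.5]{MR}; the hypotheses are checked in \cite[\S6.2]{MR}). So by Theorem~\ref{thm:KS} there is an integer $j\geq0$ such that
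\begin{equation}\label{eq:MR}
\bZ_p\kappa_\ell=p^j(\#S_\ell^*)\,S_\ell^{\rm can}
\end{equation}
for all $k$, all $n$ sufficiently large in terms of $k$, and all $\ell\in\cP_n$.

\subsection{Nonvanishing of derived modular symbols}

Let $P_0\in\hat E(p\bZ_p)$ be the point with $\log_EP_0=-p$, and let $\langle\ ,\ \rangle_p$ denote the sum of the local Tate pairings at the places above $p$. The following is a weak form of \cite[Thm.~3.11]{Kim}.

\begin{lem}\label{lem:exp}
Suppose $L(E,1)=0$. For $k\leq n$ and $\ell\in\cP_n$, the element $\langle\kappa_\ell,P_0\rangle_p$ is a multiple of $\delta_\ell$ in $\bZ/p^k\bZ$.
\end{lem}

\begin{proof}
Since $p$ is unramified in $\bQ(\mu_\ell)$, there is a point $P$ of the formal group over $\bQ(\mu_\ell)\otimes\bQ_p$ with $\log_EP=p\zeta_\ell$. Its trace is $P_0$. In the group ring $\bZ_p[G]$ of $G=(\bZ/\ell\bZ)^\times/\{\pm1\}$, put
\[
\Theta=\sum_{a=1}^{\ell-1}\langle\sigma_az_\ell,P\rangle_p\,\sigma_a^{-1},\qquad
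\theta=\sum_{a=1}^{\ell-1}[a/\ell]^+\sigma_a,\qquad
B=p\prod_{r\mid N}(1-a_rr^{-1}\sigma_r^{-1}).
\]
We claim that $\Theta=B\theta$. Let $\chi$ be a character of $G$, and put $\tau(\chi)=\sum_a\chi(a)\zeta_\ell^a$. The identity $\langle z,P\rangle_p=\mathrm{Tr}(\exp^*z\cdot\log_EP)$ and \eqref{eq:kato} give
\[
\chi(\Theta)=p\,\tau(\chi)L^{(N\ell)}(E,\bar\chi,1)/\Omega^+.
\]
For $\chi\neq1$ this equals $\chi(B\theta)$, by Birch's formula $\chi(\theta)=\tau(\chi)L(E,\bar\chi,1)/\Omega^+$. For $\chi=1$ both are zero, since $\theta$ has augmentation $(a_\ell-2)[0]^+=0$. This proves the claim.

Now apply the linear map $\partial:\bZ_p[G]\to\bZ/p^k\bZ$ with $\partial\sigma_a=\log_\ell(a)$. By the projection formula, $\partial\Theta=-\langle\kappa_\ell,P_0\rangle_p$. As $\theta$ has augmentation zero, $\partial(B\theta)$ is the augmentation of $B$ times $\partial\theta=\delta_\ell$.
\end{proof}

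\begin{thm}\label{thm:nonvan}
Suppose $\Sel_{p^\infty}(E/\bQ)$ has corank one. Then there is an integer $k\geq1$ with the following property: for every $K$ satisfying \eqref{eq:Heeg} and every sufficiently large $n$, some $\ell\in\cP_n$ is inert in $K$ and has $\delta_\ell\not\equiv0\pmod{p^k}$.
\end{thm}

\begin{proof}
The Selmer group is infinite, so $L(E,1)=0$ by \cite[Cor.~14.3]{Kat}. Let $p^s$ be the index of its maximal divisible subgroup. Since $P_0$ has infinite order, local duality gives $\langle\rH^1(\bQ_p,T),P_0\rangle_p=p^c\bZ_p$ for some $c\geq0$. Put
\[
k=j+2s+c+1.
\]
The group $S=\Sel_{p^k}(E/\bQ)=\Sel_{p^\infty}(E/\bQ)[p^k]$ has order at most $p^{k+s}$. It contains an element $\xi$ of order $p^k$, and the image $\bar\xi$ of $\xi$ in $\rH^1(\bQ,E[p])$ is nonzero.

We first choose $\ell$. Put $L=K(E[p^n])$. Since $K$ is ramified at a prime not dividing $N$,
\[
\mathrm{Gal}(L/\bQ)=\mathrm{Gal}(K/\bQ)\times\mathrm{GL}_2(\bZ/p^n\bZ).
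\]
A central element acts as $-1$ on $E[p]$, so $\rH^1(L/\bQ,E[p])=0$. Hence $\bar\xi$ restricts to a nonzero homomorphism $G_L\to E[p]$, which is surjective by (i). Take $\gamma\in G_\bQ$ that is nontrivial on $K$ and acts on $E[p^n]$ as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. After multiplying $\gamma$ by an element of $G_L$, we may assume that $\bar\xi(\gamma)\notin(\gamma-1)E[p]$. By the Chebotarev density theorem there is then a prime $\ell\in\cP_n$, inert in $K$, with $\mathrm{loc}_\ell\,\bar\xi\neq0$. For this prime $\mathrm{loc}_\ell\,\xi$ generates $\rH^1_f$.

By global reciprocity, the localization at $\ell$ of a class in $S_\ell$ is orthogonal to $\mathrm{loc}_\ell\,\xi$. So it lies in $\rH^1_f\cap\rH^1_{\rm tr}=0$. Thus $S_\ell$ is the kernel of the surjection $S\to\rH^1_f$, and
\[
\#S_\ell^*\leq\#S_\ell\leq p^s.
\]
By Poitou--Tate duality \cite[Thm.~2.3.4]{MR}, the cokernel of
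\[
S^{\rm can}_\ell\longrightarrow\frac{\mathrm{im}\bigl(\rH^1(\bQ_p,T)\to\rH^1(\bQ_p,E[p^k])\bigr)}{E(\bQ_p)/p^kE(\bQ_p)}
\]
is dual to $S_\ell/S_\ell^*$, so it is killed by $p^s$. The denominator pairs trivially with $P_0$. Hence some $v\in S_\ell^{\rm can}$ has $\langle v,P_0\rangle_p=p^{s+c}$. By \eqref{eq:MR}, $p^{j+s}v$ is a multiple of $\kappa_\ell$, and its pairing with $P_0$ is $p^{k-1}\neq0$. So $\langle\kappa_\ell,P_0\rangle_p\neq0$, and Lemma~\ref{lem:exp} gives $\delta_\ell\not\equiv0\pmod{p^k}$.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Take $\psi$ from Proposition~\ref{prop:derived} and $b,h,F$ from Corollary~\ref{cor:transfer}. The composite $\psi\circ F$ is an eigenfunctional on $\cX$, so by Lemma~\ref{lem:unique} it equals $C\cdot\mathrm{red}$ for some $C\in R$. Evaluating at $\eta x$, using \eqref{eq:red}, and cancelling the unit $\eta_f$, we get
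\[
-\phi(b)\,\delta_\ell=C\,\bar y_K.
\]
Applying $m^-$ to $1_\mm\eta e_K=bh$ and using \eqref{eq:lambda}, we get $2\eta_f\lambda_K=\phi(b)\,m^-(h)$. So $\lambda_K$ is a multiple of $\phi(b)$, and $\lambda_K\delta_\ell$ is a multiple of $\bar y_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that the root number $w_E$ of $E$ is $-1$. By Theorem~\ref{thm:nonvan}, applied with any $K$, some $\delta_\ell$ is nonzero. The matrices \eqref{eq:Wa} also represent the Fricke involution of $X_0(N)$, which acts on $f$ by $-w_E$. Hence $[a'/\ell]^+=w_E[a/\ell]^+$. Since $\log_\ell(a')=-\log_\ell(a)-\log_\ell(N)$ and $\sum_a[a/\ell]^+=(a_\ell-2)[0]^+=0$, this gives $\delta_\ell=-w_E\delta_\ell$. So $w_E=-1$.

By \cite[Thm.~B]{FH}, there is therefore a field $K$ satisfying \eqref{eq:Heeg} with $L(E^K,1)\neq0$, that is, with $\lambda_K\neq0$. Apply Theorem~\ref{thm:nonvan} to this field, with $n$ sufficiently large and at least $k+\mathrm{ord}_p(\lambda_K)$. For the resulting prime $\ell$ we have $\lambda_K\delta_\ell\neq0$ in $\bZ/p^n\bZ$, so $\bar y_K\neq0$ by Theorem~\ref{thm:rec}. As $E(K)[p]=0$, the point $y_K$ has infinite order.

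The Gross--Zagier formula \cite{GZ} now shows that $L(E,s)L(E^K,s)$ has a simple zero at $s=1$. The second factor does not vanish there, so $\mathrm{ord}_{s=1}L(E,s)=1$. The assertions on $E(\bQ)$ and $\Sha(E/\bQ)$ follow from Kolyvagin's theorem \cite{Kol}.
\end{proof}

\end{document}
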